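\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\wM}{\widetilde M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
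\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Resolvent trace asymptotics by rescaling]
{Resolvent Trace Asymptotics on Stratified Spaces by Rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartmann, Lesch and Vertman proved that on a compact stratified
pseudomanifold with an iterated cone-edge metric, under a spectral Witt
condition, the Hodge-Laplacian is essentially self-adjoint and its resolvent
trace has a complete asymptotic expansion. We give a short proof of both
statements. The first follows from a Rellich inequality. The second follows
from an exact scaling identity for localized traces, which lowers the depth by
one. No Bessel kernels, symbol calculus or heat spaces are used.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of the main results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

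Zeta-determinants and analytic torsion are defined by means of the asymptotic
expansion of a heat or resolvent trace. On spaces with conical singularities
the study of such expansions goes back to Cheeger \cite{Che}. Br\"uning and
Seeley obtained the resolvent expansion for isolated cones \cite{BS85,BS87} and
for simple edges \cite{BS91}. Mazzeo and Vertman \cite{MaVe} treated simple
edges by constructing the heat kernel.

For stratified spaces of arbitrary depth, elliptic theory was developed by
Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP}. Trace expansions were then
established by Albin and Gell-Redman \cite{AGR} and by Hartmann, Lesch and
Vertman \cite{HLV21}. The purpose of this paper is to give a simpler proof of
the main result of the latter work.\footnote{Numbered references to
\cite{HLV21} follow the arXiv version.}

\begin{theorem}[{\cite[Theorem 1.1]{HLV21}}]\label{main}
Suppose that $M$ is a compact smoothly stratified pseudomanifold of dimension
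$n$, and that $g$ is an iterated cone-edge metric for which the spectral Witt
condition of Definition \ref{Witt} holds. The Hodge-Laplacian $\Delta$ is then
essentially self-adjoint. If $2m>n$, the operator $(\Delta+z^2)^{-m}$, $z>0$,
is trace class, and as $z\to\infty$
\begin{equation}\label{expansion}
\tr(\Delta+z^2)^{-m}\sim z^{-2m}\Bigl(\sum_{j=0}^\infty a_j\,z^{n-j}
+\sum_Y\sum_{j=0}^\infty\sum_{\ell=0}^{d(Y)}
c^Y_{j\ell}\,z^{\dim Y-j}\log^\ell z\Bigr).
\end{equation}
Here $Y$ runs through the singular strata and $d(Y)$ is the depth of $Y$.
\end{theorem}

The proof also gives the version with differential operators between the
resolvents. The class $\Diff^\mu$ in its statement is defined in
\S\ref{operators}. It contains all products of $\mu$ incomplete edge vector
fields.

\begin{theorem}[{cf.\ \cite[Theorem 9.1]{HLV21}}]\label{monomials}
Under the same assumptions, $(\Delta+z^2)^{-1}$ belongs to the Schatten class
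$C_\kappa$ whenever $2\kappa>n$. Let $P_i\in\Diff^{\mu_i}$ with
$\mu_i\in\{0,1,2\}$ for $i=1,\dots,m$, and assume that
$\alpha:=\sum_i(2-\mu_i)>n$. Then
\[
P_1(\Delta+z^2)^{-1}\cdots P_m(\Delta+z^2)^{-1}
\]
is trace class. Its trace has an expansion of the form \eqref{expansion}, with
$z^{-\alpha}$ in place of $z^{-2m}$.
\end{theorem}

The argument of \cite{AGR}, which needs only a weaker Witt assumption,
constructs the heat kernel on an iterated blowup. The argument of \cite{HLV21}
starts from the domain theorem of \cite{HLV18}. It continues with uniform
estimates for Bessel functions, a parametrix with operator-valued symbols, a
trace lemma for restricting kernels to the diagonal, and the Singular
Asymptotics Lemma.

We work with traces throughout and never construct a kernel. Put $h=1/z$. We
first replace the resolvent by a function of $h\sqrt\Delta$ which propagates
supports by at most $h$. Near a stratum of dimension $b$, we cut its trace
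$T(h)$ into pieces of size $\eps\in[h,1]$. We magnify each piece to unit size
and implant it in $M$ again. The result is an exact identity
\begin{equation}\label{idea}
T(ch)=h^{-b}\,u_0(h)+\int_h^1\eps^{-b}\,u_1(\eps,h/\eps)\,\frac{d\eps}{\eps},
\end{equation}
with a constant $c>0$. The function $u_0$ is smooth up to $h=0$, because the
magnified metric is. The function $u_1(\eps,\cdot)$ is a trace of the same kind
as $T$, but localized away from the stratum, so it has an expansion by
induction. The integral adds at most one logarithm. Essential
self-adjointness is proved directly as well, so that no analytic result of
\cite{AGR,HLV18,HLV21} is used.

Several ingredients are borrowed. Scaling to a point of the edge is due to
Br\"uning and Seeley \cite{BS91}, induction on the depth with parameters is
used in \cite{HLV21}, and the lemma in our Appendix is an elementary case of
the Singular Asymptotics Lemma \cite{BS85}. Theorem \ref{domain} is essentially
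the domain theorem of \cite{HLV18}, and we follow its scheme of freezing
coefficients. The Bessel estimates there are replaced by a Rellich inequality,
deduced from Hardy's inequality in the manner of \cite{DaHi}. Localization by
finite propagation speed comes from \cite{Chf,CGT}, and it is combined with
rescaling on smooth manifolds in \cite{DLM}, for instance. Continuous
multiscale partitions of unity appear in \cite{SoSp}, and finite range
decompositions of resolvents in \cite{Bau}. Our contribution is the use of
\eqref{idea} as the induction step.

The geometric setting is fixed in \S\ref{geometry}. In \S\ref{model} we study
the model edge, and in \S\ref{domains} we determine the domain of $\Delta$.
Localized traces are introduced in \S\ref{traces}, and \S\ref{induction}
contains \eqref{idea} and the induction. Both theorems are deduced in
\S\ref{final}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
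\section{Smoothly stratified spaces and iterated cone-edge metrics}
\label{geometry}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our setting is that of \cite[\S2]{ALMP}, \cite[\S2]{HLV18} and
\cite[\S2]{HLV21}. We list the properties that will be used and prove three
elementary estimates.

\subsection{Cone charts}

The space $M$ has finitely many strata. The depth $d(Y)$ is the maximal length
$j$ of a chain of distinct strata $Y=Y_j,\dots,Y_0=M_\reg$ with
$Y_i\subset\overline Y_{i-1}$. The regular part $M_\reg$ is the interior of the
resolution $\wM$, a compact manifold with corners with total boundary defining
function $\rho$. \emph{Smooth} means smooth on $\wM$ up to the boundary.
\emph{Test forms} are smooth forms with compact support in $M_\reg$.

A point $q$ of a singular stratum $Y$ of dimension $b$ has a neighborhood $U$
which is the product of a ball and a truncated cone. The link $F$ of the cone
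is a compact smoothly stratified space of smaller depth than $M$. After
stretching the coordinates away from $q$, the resolution of $U$ is
\[
\widetilde U=\R^b_y\times[0,\infty)_x\times\widetilde F_\theta,
\qquad q=\{y=0,\ x=0\}.
\]
We call this a \emph{cone chart} at $q$, and put $U_r=\{|y|<r,\ x<r\}$. The
strata that meet $\{x>0\}$ have $Y$ in their closure, so their depth is less
than $d(Y)$. At a regular point a cone chart is an ordinary chart $U=\R^n$,
with $b=n$ and without the variables $x,\theta$.

Over $U$ we may take $\rho=x\rho_F$. The incomplete edge tangent bundle
${}^{ie}TM\to\wM$ is spanned there by $\partial_y$, $\partial_x$ and
$x^{-1}\,{}^{ie}TF$. By iteration, $\wM$ has local coordinates
$(y_1,x_1,\dots,y_k,x_k,y_{k+1})$, with vector variables $y_i$, in which
$\rho=x_1\cdots x_k$ and ${}^{ie}TM$ has the frame
\begin{equation}\label{frame}
\{e_j\}=\bigl\{(x_1\cdots x_{i-1})^{-1}\partial_{x_i},\
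(x_1\cdots x_{i-1})^{-1}\partial_{y_i}\bigr\}.
\end{equation}
We use such frames, with $(y_1,x_1)=(y,x)$, to trivialize tensors in a cone
chart. Consider the maps
\[
\delta_{\eps,s}(y,x,\theta)=(s+\eps y,\ \eps x,\ \theta),
\qquad \eps\ge0,\quad s\in\R^b.
\]
For $\eps>0$ and $q$ singular, the $e_j$ and $\rho^{-1}$ are homogeneous of
degree $-1$ under $\delta_{\eps,s}$. For $q$ regular the same holds for the
$e_j=\partial_{y_j}$, and we take $\rho=1$ in the chart.

\subsection{Metrics}

A \emph{wedge metric} is a smooth bundle metric on ${}^{ie}TM$. In a cone chart
it has a smooth positive definite coefficient matrix $G(y,x,\theta)$. The
\emph{frozen metric} $g^0$ is the one with coefficients $G(0,0,\theta)$.

An \emph{iterated cone-edge metric} is a wedge metric which has the form
$dx^2+g_Y+x^2g_F+O(x)$ in a cone chart at each singular point. Here $g_Y$ is a
metric on the stratum, and $g_F$ restricts to iterated cone-edge metrics on the
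links. Smoothness of the error term is part of the definition, see
\cite[\S2]{HLV18}; in \cite[\S7]{HLV21} it appears as smoothness of the
coefficients of the perturbation. After a linear change of $y$, the frozen
metric is
\begin{equation}\label{frozen}
g^0=|dy|^2+dx^2+x^2g_F .
\end{equation}

\subsection{Differential operators and Sobolev spaces}\label{operators}

We regard forms as sections of $\Lambda^*({}^{ie}T^*M)\otimes\C$. Let
$\Diff^\mu$ be the space of operators which are locally of the form
\begin{equation}\label{diff}
P=\sum_{|\gamma|\le\mu}a_\gamma\,\rho^{|\gamma|-\mu}e^\gamma .
\end{equation}
Here $e^\gamma$ is a product of $|\gamma|$ of the $e_j$. The
\emph{coefficients} $a_\gamma$ are smooth matrices.

Three facts are read off from \eqref{frame}. The $\rho e_j$ are smooth vector
fields tangent to $\partial\wM$. The brackets $\rho[e_i,e_j]$ are combinations
of the $e_l$ with smooth coefficients. The volume density of a wedge metric is
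$J\,dv$, where $dv$ is a smooth positive density on $\wM$ and $J$ is locally a
monomial in the $x_i$ times a smooth positive function.

It follows that $\Diff^\mu\circ\Diff^\nu\subset\Diff^{\mu+\nu}$, that
$\Diff^\mu$ is closed under formal adjoints, and that it contains the exterior
derivative $\dd$ for $\mu=1$. Thus, for any wedge metric,
\[
D=\dd+\dd^t\in\Diff^1,\qquad \Delta=D^2\in\Diff^2 .
\]
The coefficients of $\Delta$ are smooth functions of the point and of the
derivatives $(\rho e)^\gamma G$ with $|\gamma|\le2$.

Using a finite atlas, put
$\|u\|_\mu^2=\sum_{|\gamma|\le\mu}\|\rho^{|\gamma|-\mu}e^\gamma u\|^2$, where
$\|\cdot\|$ is the $L^2$-norm. Let $W^\mu$ be the completion of the test forms
in this norm. Up to equivalence of norms, $W^0=L^2$, $W^1$ and $W^2$ do not
depend on the wedge metric. Operators in $\Diff^\mu$ are bounded from
$W^{\nu+\mu}$ to $W^\nu$.

\begin{lemma}\label{sobolev}
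For any wedge metric and all test forms $u$,
\begin{align}
\|u\|_1^2&\le C\|u\|_2\|u\|,\label{interpolation}\\
\|u\|_2&\le C\bigl(\|\Delta u\|+\|\rho^{-2}u\|\bigr).\label{elliptic}
\end{align}
Moreover, the inclusions $W^2\to W^1$ and $W^1\to L^2$ belong to $C_\kappa$ for
every $\kappa>n$.
\end{lemma}

\begin{proof}
For $P\in\Diff^1$ we have $\|Pu\|^2=\langle P^tPu,u\rangle$, which gives
\eqref{interpolation}. The same identity for $\rho^{-1}P$ gives
\begin{equation}\label{interpolation2}
\|\rho^{-1}u\|_1^2\le C\|u\|_2\|\rho^{-2}u\|.
\end{equation}

To prove \eqref{elliptic}, localize by a partition of unity and make the frames
orthonormal. The commutators of $\Delta$ with the cutoffs, the brackets
$[e_i,e_j]$ and the operator $\Delta+\sum e_j^2$ all lie in
$\rho^{-1}\Diff^1$, and $e_j^t+e_j\in\rho^{-1}\Diff^0$. Two integrations by
parts therefore give
\[
\sum_{i,j}\|e_ie_ju\|^2=\Bigl\|\sum_je_j^2u\Bigr\|^2
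+O\bigl(\|u\|_2\|\rho^{-1}u\|_1\bigr).
\]
Hence $\|u\|_2^2\le C\|\Delta u\|^2+C\|u\|_2\|\rho^{-1}u\|_1$. Now use
\eqref{interpolation2} and Young's inequality.

The map $u\mapsto J^{1/2}u$ is an isomorphism from $L^2$ to $L^2(\wM,dv)$. It
is bounded from $W^1$ to the ordinary Sobolev space $H^1_0(\wM)$, because
coordinate vector fields are bounded combinations of the $e_j$, and the
coordinate derivatives of $\log J$ are $O(\rho^{-1})$. The inclusion
$H^1_0(\wM)\to L^2(\wM,dv)$ has singular values $O(k^{-1/n})$, by comparison
with a torus in each chart. So $W^1\to L^2$ is in $C_\kappa$. Consequently each
$P\in\Diff^1$ is in $C_\kappa$ as a map $W^2\to W^1\to L^2$. Finitely many such
$P$ define the norm of $W^1$, so $W^2\to W^1$ is in $C_\kappa$ too.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hodge-Laplacian on a model edge}\label{model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

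Let $X=\R^b\times(0,\infty)\times F_\reg$ carry the metric \eqref{frozen}, and
let $\Delta^0$ be its Hodge-Laplacian. We recall the standard separation of
variables, see \cite[\S5]{BS88} or \cite[\S3]{HLV21}. Writing forms in the
frame \eqref{frame} and multiplying by $x^{\dim F/2}$ identifies $L^2(X)$ with
$L^2(\R^b\times\R_+,H)$, where $H=\Lambda^*\C^b\otimes L^2(F)^2$. Then
\begin{equation}\label{separation}
\Delta^0=-\sum_i\partial_{y_i}^2-\partial_x^2+x^{-2}\bigl(A-\tfrac14\bigr),
\qquad A=\bigl(Q+\tfrac12\bigr)^2 .
\end{equation}
Here $Q$ is the symmetric first order operator on $F$ for which the
Gauss-Bonnet operator of the cone is a constant unitary times
$\partial_x+x^{-1}Q$. In each form degree, the entries of $A-\Delta_F$ are
constant multiples of $1$, $\dd_F$ and $\dd_F^t$. In particular
$A-\Delta_F\in\Diff^1(F)$.

\begin{definition}\label{Witt}
The \emph{spectral Witt condition} requires a $\delta>0$ such that
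$\|Qv\|^2\ge(4+\delta)\|v\|^2$ at every singular point, for all test forms $v$
on the link.
\end{definition}

We shall use only the inequality $\|Qv\|\ge2\|v\|$. As in
\cite[Theorem 9.1]{HLV21}, it is understood in each depth, that is, for $M$ and
for its iterated links.\footnote{For the links it is automatic. A link of $F$
is also a link of $M$ at points with $x>0$. Its metric is the limit of these
link metrics as $x\to0$, and the inequality passes to the limit for each test
form $v$.} It implies $\|(Q+\frac12)v\|\ge\frac32\|v\|$, so that $A\ge\frac94$
on test forms.

We define $\|\cdot\|_\mu$ on $X$ with $\rho=x\rho_F$. The estimates
\eqref{interpolation} and \eqref{elliptic} remain true on $X$. Indeed, their
proofs apply to test forms supported in $U_1$, and the two sides scale alike
under $\delta_{\eps,0}$.

\begin{proposition}\label{model-resolvent}
Assume that $\Delta_F$ is self-adjoint on $W^2(F)$ and that $A\ge\frac94$. Then
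$\Delta^0$ is essentially self-adjoint on test forms, and
$R^0(z)=(\Delta^0+z^2)^{-1}$ satisfies
\begin{equation}\label{model-bounds}
\|R^0(z)u\|_\mu\le Cz^{\mu-2}\|u\|,\qquad \mu=0,1,2,\quad z>0.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{interpolation} on $F$ and the Kato-Rellich theorem, $A$ is
self-adjoint on $W^2(F)$. Test forms are a core, and the spectrum is discrete
by Lemma \ref{sobolev}.

Let $v$ be an eigenvector of $A$ with eigenvalue $\nu^2\ge\frac94$. For
$\varphi\in C_0^\infty(\R^b\times(0,\infty))$, the form $\varphi\otimes v$ is
in the domain of the closure of $\Delta^0$. The closure acts on $\varphi$ as
the sum of $-\sum\partial_{y_i}^2$ and
$-\partial_x^2+(\nu^2-\frac14)x^{-2}$. The second operator is essentially
self-adjoint on $C_0^\infty(0,\infty)$, since $\nu^2-\frac14\ge\frac34$
\cite[Theorem X.10]{RS}. A sum of essentially self-adjoint operators in
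separate variables is essentially self-adjoint \cite[Theorem VIII.33]{RS}. The
eigenvectors $v$ span $H$, so $\Delta^0+1$ has dense range. This proves the
first claim.

Next we prove a Rellich inequality. Put $B=A-1\ge\frac54$. On test forms of $F$
consider the scalar product $[v,w]=\langle Bv,w\rangle_H$, with norm
$|\cdot|_B$. Let $u$ be a test form on $X$. Integration by parts and Hardy's
inequality $\int|w'|_B^2\ge\frac14\int x^{-2}|w|_B^2$, applied to $w=u/x$, give
\[
\re\int[-\partial_x^2u,\,x^{-2}u]\,dx
=\int\bigl(|\partial_x(u/x)|_B^2-x^{-4}|u|_B^2\bigr)dx
\ge-\frac34\int x^{-4}|u|_B^2\,dx .
\]
The $y$-derivatives in \eqref{separation} contribute a nonnegative term. Hence
\[
\re\langle\Delta^0u,\,x^{-2}Bu\rangle
\ge\iint x^{-4}\bigl[(A-\tfrac14-\tfrac34)u,\,u\bigr]\,dx\,dy
=\|x^{-2}Bu\|^2,
\]
and so $\|x^{-2}Bu\|\le\|\Delta^0u\|$.

Since $B$ is invertible from $W^2(F)$ to $L^2(F)$, we have
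$\|\rho_F^{-2}v\|\le C\|Bv\|$. Thus $\|\rho^{-2}u\|\le C\|\Delta^0u\|$, and
\eqref{elliptic} yields $\|u\|_2\le C\|\Delta^0u\|$. This extends to the
closure. The spectral theorem now gives \eqref{model-bounds} for $\mu=0,2$, and
\eqref{interpolation} gives it for $\mu=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Domain of the Hodge-Laplacian}\label{domains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $\Pi$ denotes a product of compact intervals. A \emph{smooth
family} of metrics or operators has coefficients which are smooth on
$\Pi\times\wM$. The parameter $p\in\Pi$ is usually suppressed.

\subsection{Implanting a magnified metric}

Fix a cone chart at a singular point. Choose $\eta(y,x)$ with values in
$[0,1]$, supported in $U_3$ and equal to $1$ on $U_2$, and put
$\eta_r=\eta(y/r,x/r)$. Given a wedge metric $g$, let $g^{\eps,s}$ be the wedge
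metric on $M$ which equals $g$ outside $U_{3r}$ and has the coefficients
\begin{equation}\label{implant}
\eta_r\cdot(G\circ\delta_{\eps,s})+(1-\eta_r)\,G,
\qquad 0\le\eps\le1,\quad s\in[-2r,2r]^b .
\end{equation}
This is a smooth family in $(\eps,s)$, \emph{including $\eps=0$}. On $U_{2r}$
we have $g^{\eps,s}=\eps^{-2}\delta_{\eps,s}^*g$ for $\eps>0$, and
$g^{0,0}=g^0$.

\begin{lemma}\label{freezing}
As $r\to0$, the coefficients of $\Delta_{g^{\eps,s}}-\Delta_g$ are $O(r)$. This
is uniform in $(\eps,s)$, and in $p$ if $g$ varies in a smooth family.
\end{lemma}

\begin{proof}
The fields $\rho e_j$ are $\rho_Fx\partial_x$, $\rho_Fx\partial_y$ and smooth
vector fields on $\widetilde F$. On $U_{3r}$ the difference
$G\circ\delta_{\eps,s}-G$ and its $\theta$-derivatives are $O(r)$ by the mean
value theorem. All its derivatives are bounded, so applying $x\partial_x$ or
$x\partial_y$ also produces $O(r)$. The derivatives $(\rho e)^\gamma\eta_r$ are
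bounded uniformly in $r$. Therefore all derivatives $(\rho e)^\gamma$ of
$\eta_r\cdot(G\circ\delta_{\eps,s}-G)$ are $O(r)$.
\end{proof}

\subsection{Essential self-adjointness}

\begin{theorem}\label{domain}
Let $g$ be an iterated cone-edge metric with $\|Qv\|\ge2\|v\|$ in each depth.
Then $\Delta$ is self-adjoint on $W^2$, and test forms are a core.
\end{theorem}

\begin{proof}
The operator $\Delta:W^2\to L^2$ is bounded and symmetric, and test forms are
dense in $W^2$. It suffices to show that $\Delta+z^2$ is onto for one $z>0$. We
use induction on the depth of $M$, so that Proposition \ref{model-resolvent}
applies at every singular point $q$.

By Lemma \ref{freezing} with $\eps=0$ and $s=0$, the coefficients of
$Z=1_{U_{2r}}(\Delta-\Delta^0)$ are $O(r)$. By \eqref{model-bounds} we can fix
$r$ such that $\|ZR^0(z)\|\le\frac12$ for all $z>0$. The operator
$R(z)=R^0(z)(1+ZR^0(z))^{-1}$ again satisfies \eqref{model-bounds}, and
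$(\Delta+z^2)R(z)u=u$ on $U_{2r}$.

Put $K_q(z)=\eta_{r/2}R(z)$, which maps into $W^2$. As $\eta_{r/2}$ depends
only on $(y,x)$, we have $[\Delta,\eta_{r/2}]\in\Diff^1$. Hence, for $u$
supported in $U_r$,
\begin{equation}\label{local-inverse}
\|(\Delta+z^2)K_q(z)u-u\|=\|[\Delta,\eta_{r/2}]R(z)u\|\le Cz^{-1}\|u\|.
\end{equation}
At a regular point $q$, extend the metric from a small ball to a torus and let
$R(z)$ be the resolvent there. Elliptic theory on closed manifolds gives
\eqref{local-inverse} for $z\ge1$ in the same way.

Partition $M$ into finitely many Borel sets $S_i$, each contained in such a
neighborhood of a point $q_i$. Then
$(\Delta+z^2)\sum_iK_{q_i}(z)1_{S_i}=1+O(z^{-1})$ in operator norm. The right
side is invertible for large $z$.
\end{proof}

\begin{definition}
A wedge metric is \emph{admissible} if $1+\Delta:W^2\to L^2$ is bijective.
\end{definition}

This is equivalent to self-adjointness of $\Delta$ on $W^2$. In that case $D$
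is essentially self-adjoint too: a weak solution $u\in L^2$ of $Du=\pm iu$
satisfies $(1+\Delta)u=0$ weakly, and so vanishes. We write $D$ also for the
closure; its square is $\Delta$. Every metric on a closed manifold is
admissible. Lemma \ref{freezing} and a Neumann series give the following.

\begin{corollary}\label{stable}
Consider a smooth family of admissible metrics $g$ and a cone chart at a
singular point. If $r$ is small enough, then all $g^{\eps,s}$ are admissible,
for all $p\in\Pi$.
\end{corollary}

The Witt condition and the normal form \eqref{frozen} play no further role.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localized traces}\label{traces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cF$ be the space of functions
\[
f(\lambda)=\Phi\bigl((1+\lambda^2)^{-1}\bigr),
\qquad\Phi\in C^\infty[0,1],\quad\Phi(0)=0,
\]
with the topology of $C^\infty[0,1]$. The even Schwartz functions embed
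continuously in $\cF$, since a smooth even function is a smooth function of
$\lambda^2$. We call $f$ \emph{band-limited} if
$f(\lambda)=\int_{-1}^1\varphi(t)e^{it\lambda}dt$ with $\varphi\in L^1$.

Fix $\mu_1,\dots,\mu_m\in\{0,1,2\}$ with $\alpha=\sum(2-\mu_i)>n$. A
\emph{datum} consists of an admissible metric $g$, operators
$P_i\in\Diff^{\mu_i}$ and functions $f_i\in\cF$. It is band-limited if all
$f_i$ are. Its trace is
\begin{equation}\label{T}
T(h)=\tr\bigl(h^{\mu_1}P_1f_1(hD)\cdots h^{\mu_m}P_mf_m(hD)\bigr),\qquad h>0.
\end{equation}
For a function $\phi$, we write $T[\phi]$ for the trace with $\phi P_1$ in
place of $P_1$.

\subsection{Smooth dependence on parameters}

\begin{lemma}\label{smooth}
The operator in \eqref{T} is trace class. For a smooth family of data, $T$ is
smooth on $\Pi\times(0,\infty)$, and $|T(h)|\le Ch^{2m}$ for $h\ge1$.
\end{lemma}

\begin{proof}
The operator $R=(1+h^2\Delta)^{-1}:L^2\to W^2$ is the inverse of a smooth
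family of isomorphisms, so it is smooth in $(p,h)$. It is uniformly bounded for
$h\ge1$. We have $f_i(hD)=R\,\Psi_i(R)$ with $\Psi_i(w)=\Phi_i(w)/w$. Extend
$\Psi_i$ to a smooth function of compact support on $\Pi\times\R$. Then
\[
\Psi_i(R)=\frac1{2\pi}\int\widehat\Psi_i(t)\,e^{itR}\,dt .
\]
The operators $e^{itR}$ are unitary for uniformly equivalent scalar products on
$L^2$. By Duhamel's formula, their derivatives of order $N$ in $(p,h)$ are
$O((1+|t|)^N)$, locally uniformly. So $\Psi_i(R)$ is smooth in operator norm.

The $i$-th factor in \eqref{T} is the composition
\[
L^2\xrightarrow{\ R\Psi_i(R)\ }W^2\hookrightarrow W^{\mu_i}
\xrightarrow{\ h^{\mu_i}P_i\ }L^2 .
\]
The outer maps are smooth families of bounded operators. The inclusion is
fixed, and lies in $C_{\alpha/(2-\mu_i)}$ by Lemma \ref{sobolev}; for $\mu_i=2$
read ``bounded''. The reciprocals of these exponents add up to $1$. All claims
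now follow from H\"older's inequality for Schatten norms.
\end{proof}

\subsection{Finite propagation speed}

\begin{lemma}\label{local}
Consider band-limited data on two spaces $M$ and $M'$, with the same $f_i$.
Suppose that a diffeomorphism between open subsets $V\subset M_\reg$ and
$V'\subset M'_\reg$ identifies the metrics and the operators $P_i$. Suppose
also that, in both spaces, $P_1$ is supported in a set $K\subset V\cong V'$
whose distance from the complement of $V\cong V'$ exceeds $mh$. Then
$T(h)=T'(h)$.
\end{lemma}

\begin{proof}
Let $u$ be in the domain of $D$, and let $u(t)=e^{itD}u$. For $a,L>0$ put
$\ell=\min(L,\dist(\cdot,\supp u))$. Multiplication by $e^{2a\ell}$ preserves
the domain, and $|[D,e^{2a\ell}]|\le2ae^{2a\ell}$ pointwise. Hence
\[
\Bigl|\frac{d}{dt}\|e^{a\ell}u(t)\|^2\Bigr|\le2a\|e^{a\ell}u(t)\|^2,
\qquad\text{so}\qquad \|e^{a\ell}u(t)\|\le e^{a|t|}\|u\|.
\]
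Taking $L>|t|$ and $a\to\infty$, we see that $u(t)$ is supported within
distance $|t|$ of $\supp u$.

As long as $u(t)$ is supported in $V$, at a positive distance from the
complement, we may regard it as a form on $M'$. It lies in the maximal domain
of $D'$, which is the self-adjoint domain, and it solves $\dot u=iD'u$. So it
equals $e^{itD'}u$. By density, both conclusions extend to $u\in L^2$.

Now $f_i(hD)=\int_{-1}^1\varphi_i(t)e^{ithD}dt$, and the $P_i$ are local. Each
factor in \eqref{T} thus enlarges supports by at most $h$, and the two products
agree on forms supported in $K$. Both products have their range in the forms
supported in $K$, so their traces are equal.
\end{proof}

\subsection{Rescaling}

Consider a smooth family of band-limited data and a cone chart at $q$. If $q$
is singular, choose $r$ as in Corollary \ref{stable}, and dilate the
coordinates $(y,x)$ so that $r=1$. We call the resulting chart \emph{small}.
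If $P_i$ has the coefficients $a_\gamma$ in \eqref{diff}, let $P_i^{\eps,s}$
have the coefficients $\eta\cdot(a_\gamma\circ\delta_{\eps,s})$. Then
$(g^{\eps,s},P_i^{\eps,s},f_i)$ is a smooth family of band-limited data on $M$,
with parameters
\[
(p,\eps,s)\in\Pi\times[0,1]\times[-2,2]^b .
\]
We denote its trace by $T^{\eps,s}$.

If $q$ is regular, we call every chart small. We use the same formulas with
$r=1$, except that we regard $U_3$ as a subset of a flat torus and replace the
last $G$ in \eqref{implant} by the flat metric. The new data then live on the
torus, where admissibility is automatic.

\begin{lemma}\label{scaling}
In a small chart there is a constant $c\in(0,1]$, independent of $(p,\eps,s)$,
such that for every smooth $\phi(y,x)$ supported in $U_1$
\[
T[\phi\circ\delta_{\eps,s}^{-1}](\eps\tau)=T^{\eps,s}[\phi](\tau),
\qquad 0<\eps\le1,\quad 0<\tau\le c .
\]
\end{lemma}

\begin{proof}
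Let $N_\eps$ multiply $k$-forms by $\eps^{-k}$. It conjugates $\eps D_g$ into
$D_{\eps^{-2}g}$. The left side is therefore the localized trace, at $\tau$, of
the datum $(\eps^{-2}g,\ \eps^{\mu_i}N_\eps P_iN_\eps^{-1},\ f_i)$. The map
$\delta_{\eps,s}^*N_\eps$ acts on the components of a form by composition with
$\delta_{\eps,s}$. By homogeneity, $\delta_{\eps,s}$ thus pulls this datum back
to $(g^{\eps,s},P_i^{\eps,s},f_i)$ over $U_2$.

On $U_2$ the forms $dy$ and $dx$ have bounded length, uniformly for all
$g^{\eps,s}$. So every path from $U_1$ that leaves $U_2$ has length greater
than $mc$, for a suitable $c$. Apply Lemma \ref{local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trace asymptotics for band-limited data}\label{induction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cI_k$ be the set of $(j,\ell)\in\Z\times\N_0$ such that $j\ge-\dim Y$ and
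$\ell\le d(Y)$ for some stratum $Y$ with $d(Y)\le k$. The regular stratum, of
depth $0$, is included.

\begin{definition}
A function $u\in C^\infty(\Pi\times(0,1])$ is \emph{of type $\cI_k$} if there
are $c_{j\ell}\in C^\infty(\Pi)$ such that, for every $N\in\N$,
\[
u(p,h)-\sum_{(j,\ell)\in\cI_k,\ j\le N}c_{j\ell}(p)\,h^j\log^\ell h=O(h^N),
\]
together with all derivatives in $p$.
\end{definition}

The type is preserved under $h\mapsto ch$ and under integration over
parameters. For the rest of the paper we fix an even function
$\chi\in C_0^\infty(-1,1)$ with $\chi=1$ on $[-\frac12,\frac12]$.

\begin{theorem}\label{band-limited}
Consider a smooth family of band-limited data. Suppose that $P_1$ is supported,
for all $p$, in a compact subset of $M$ which meets only strata of depth at
most $k$. Then $T$ is of type $\cI_k$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all families at once. The trace is linear in
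$P_1$. By a partition of unity we may assume that $P_1$ is supported in
$U_{1/2}$, for a small chart at a point of a stratum $Y$ with $d(Y)\le k$. Put
$b=\dim Y$.

Choose $\psi\in C_0^\infty(\{|y|<1\})$ with $\int\psi=1$, and put
$\omega(x)=-x\chi'(x)$. On $U_{1/2}$ we have, for $\eps,h\in(0,1]$,
\[
1=\eps^{-b}\int\psi\Bigl(\frac{y-s}{\eps}\Bigr)ds,
\qquad
1=\chi\Bigl(\frac xh\Bigr)
+\int_h^1\omega\Bigl(\frac x\eps\Bigr)\frac{d\eps}{\eps}.
\]
Here and below $s$ runs over $[-2,2]^b$. Together these identities give
\[
1=h^{-b}\int(\psi\chi)\circ\delta_{h,s}^{-1}\,ds
+\int_h^1\eps^{-b}\int(\psi\omega)\circ\delta_{\eps,s}^{-1}\,ds\,
\frac{d\eps}{\eps}.
\]
For fixed $h$ the integrals converge in the supremum norm, so they commute with
the trace. Insert the last identity in front of $P_1$ and apply Lemma
\ref{scaling}. We obtain
\begin{equation}\label{key}
T(ch)=h^{-b}\,u_0(h)+\int_h^1\eps^{-b}\,u_1(\eps,h/\eps)\,\frac{d\eps}{\eps},
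\end{equation}
where
\[
u_0(h)=\int T^{h,s}[\psi\chi](c)\,ds,
\qquad
u_1(\eps,\tau)=\int T^{\eps,s}[\psi\omega](c\tau)\,ds .
\]

In $u_0$ the variable $h$ enters only as a parameter of a smooth family. By
Lemma \ref{smooth}, $u_0$ is smooth on $\Pi\times[0,1]$. So $h^{-b}u_0(h)$ is
of type $\cI_k$ by Taylor's formula.

If $Y$ is the regular stratum, there is no variable $x$, and \eqref{key} holds
without $\chi$ and without the second term. This settles that case, and with it
$k=0$.

If $Y$ is singular, then $\psi\omega$ is supported in
$\{|y|\le1,\ \frac12\le x\le1\}$. This compact set meets only strata of depth
less than $d(Y)$. By the induction hypothesis, applied with the parameters
$(p,\eps,s)$, the function $u_1$ is of type $\cI_{d(Y)-1}$ in $\tau$, with
parameters $(p,\eps)\in\Pi\times[0,1]$. By Lemma A in the Appendix, the
integral in \eqref{key} is of type $\cI_{d(Y)}\subset\cI_k$.
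\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion of the resolvent on a smoothly stratified pseudomanifold}
\label{final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to remove the band limit.

\begin{proof}[Proof of Theorem \ref{monomials}]
By Theorem \ref{domain} the metric is admissible. The Schatten and trace class
statements follow from Lemmas \ref{sobolev} and \ref{smooth}. Let $d$ be the
depth of $M$. For $0\le\eps\le1$ put
\[
f_\eps(\lambda)=\frac12\int e^{-|t|}\chi(\eps t)\,e^{it\lambda}\,dt,
\qquad\text{so that}\qquad f_0(\lambda)=(1+\lambda^2)^{-1}.
\]
The function $1-\chi(\eps t)$ vanishes for $|t|\le1/(2\eps)$. Hence
$f_0-f_\eps$ is an even Schwartz function, and each Schwartz seminorm of each
of its $\eps$-derivatives is $O(e^{-1/(3\eps)})$. In particular $f_\eps$ is a
smooth family in $\cF$.

Let $S(\eps,h)$ be the trace \eqref{T} with all $f_i=f_\eps$. The trace in the
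theorem equals $z^{-\alpha}S(0,1/z)$, so we must show that $S(0,\cdot)$ is of
type $\cI_d$. We have
\begin{equation}\label{telescope}
S(0,h)=S(1,h)-\int_0^1\partial_\eps S(\eps,h)\,d\eps,
\end{equation}
and $S(1,\cdot)$ is of type $\cI_d$ by Theorem \ref{band-limited}.

Put $\beta=1/(4m)$ and consider
\[
v_\eps(\lambda)=e^{-\beta/\eps}f_\eps(\eps\lambda),
\qquad
v'_\eps(\lambda)=e^{m\beta/\eps}(\partial_\eps f_\eps)(\eps\lambda),
\qquad v_0=v'_0=0 .
\]
These functions are band-limited. They also form smooth families in $\cF$ for
$\eps\in[0,1]$. For $v'_\eps$, and for the contribution of $f_\eps-f_0$ to
$v_\eps$, this follows from the bound $O(e^{-1/(3\eps)})$: we have
$m\beta<\frac13$, and rescaling $\lambda$ costs only powers of $\eps$. The
contribution of $f_0$ to $v_\eps$ corresponds to
\[
\Phi_\eps(w)=e^{-\beta/\eps}\,\frac{w}{w+\eps^2(1-w)} .
\]
This is smooth on $[0,1]^2$, since the denominator is at least $\eps^2$.

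By the product rule,
\[
\partial_\eps S(\eps,h)=\eps^{2m-\alpha}e^{-\beta/\eps}\,\Sigma(\eps,h/\eps).
\]
Here $\Sigma(\eps,\tau)$ is the sum of the $m$ traces \eqref{T}, at $\tau$, in
which one $f_i$ is $v'_\eps$ and the others are $v_\eps$. We use Theorem
\ref{band-limited} for $\tau\le1$ and the bound of Lemma \ref{smooth} for
$\tau\ge1$. They give, for $N\ge2m$ and all $\tau>0$,
\[
\Bigl|\Sigma(\eps,\tau)-\sum_{(j,\ell)\in\cI_d,\ j\le N}
c_{j\ell}(\eps)\,\tau^j\log^\ell\tau\Bigr|\le C(\tau^N+\tau^{N+1}),
\]
with $c_{j\ell}\in C^\infty[0,1]$. Set $\tau=h/\eps$ and integrate term by term
in \eqref{telescope}. All integrals converge because of the factor
$e^{-\beta/\eps}$, and the remainder is $O(h^N)$. No power of $\log h$ is
raised, so $S(0,\cdot)$ is of type $\cI_d$.

With $h=1/z$, the terms indexed by $\cI_d$ are exactly those in the bracket of
\eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
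Essential self-adjointness is Theorem \ref{domain}. For integer $m$, take all
$P_i=1$ and $\mu_i=0$ in Theorem \ref{monomials}. For real $m>n/2$, choose an
integer $m'>m$ and write
\[
(\Delta+z^2)^{-m}=C_{m,m'}\,z^{2(m'-m)}\int_0^\infty
t^{m'-m-1}\bigl(\Delta+z^2(1+t)\bigr)^{-m'}dt .
\]
The expansion for $m'$ can be integrated term by term, since $2m>n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix: An elementary singular asymptotics lemma}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{lemmaA}
Let $Y$ be a stratum of dimension $b$ and depth $k\ge1$. Let $u(p,\eps,\tau)$
be of type $\cI_{k-1}$ in $\tau$, with parameters $(p,\eps)\in\Pi\times[0,1]$.
Then
\[
I(p,h)=\int_h^1\eps^{-b}\,u(p,\eps,h/\eps)\,\frac{d\eps}{\eps}
\]
is of type $\cI_k$.
\end{lemmaA}

\begin{proof}
All estimates below hold with all derivatives in $p$. Fix $N\in\N$. Expand $u$
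in $\tau$ up to a remainder $O(\tau^N)$, and apply Taylor's formula in $\eps$
to the coefficients and to the remainder. This writes $\eps^{-b}u$ as a finite
sum of terms of four kinds, in which $(j,\ell)\in\cI_{k-1}$, $j\le N$ and
$i\ge-b$. Note that $\ell\le k-1$. We compute the contribution of each kind to
$I$, substituting $\tau=h/\eps$ where convenient.

\smallskip\noindent
(1) A multiple of $\eps^i\tau^j\log^\ell\tau$ contributes the same multiple of
\[
h^i\int_h^1\tau^{j-i}\log^\ell\tau\,\frac{d\tau}{\tau}.
\]
For $i\ne j$ this is a combination of $h^i$ and of $h^j\log^{\ell'}h$ with
$\ell'\le\ell$. For $i=j$ it is a multiple of $h^i\log^{\ell+1}h$.

\smallskip\noindent
(2) Consider $a(\eps)\tau^j\log^\ell\tau$ with $a=O(\eps^{N+1})$. The integral
over $0<\eps<1$ converges, and is a combination of $h^j\log^{\ell'}h$ with
$\ell'\le\ell$. The integral over $0<\eps<h$ is $O(h^{N+1})$.

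\smallskip\noindent
(3) A term $\eps^iw(\tau)$ with $i<N$ and $w=O(\tau^N)$ contributes
\[
h^i\int_h^1\tau^{-i}w(\tau)\,\frac{d\tau}{\tau}
=h^i\int_0^1\tau^{-i}w(\tau)\,\frac{d\tau}{\tau}+O(h^N).
\]

\smallskip\noindent
(4) A term $O(\eps^N\tau^N)$ contributes $O(h^N|\log h|)$.

\smallskip
Every explicit term is indexed by $\cI_{k-1}$, or by a pair $(i,\ell')$ with
$i\ge-b$ and $\ell'\le k$. So $I$ is a finite sum of terms indexed by $\cI_k$,
up to $O(h^{N-1})$. Since $N$ is arbitrary and asymptotic coefficients are
unique, the lemma follows.
\end{proof}

\end{document}
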